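# A maximum principle for clean flexes of periodic functions

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* Primary 51L15; Secondary 41A50.

**Abstract.** Thorbergsson and Umehara proved that every periodic $C^{2n}$-function has at least $n+1$ clean maximal and $n+1$ clean minimal flexes of order $2n+1$. We give a short proof based on Taylor's formula. The flexes are found by maximizing the normalized Taylor remainder as a function of two variables. The same argument proves the general form of the theorem, in which trigonometric polynomials are replaced by an arbitrary Chebyshev space.

## §1 Introduction

Let $n\ge1$, and let $A_{2n+1}$ be the space of trigonometric polynomials of degree at most $n$ on $S^1=\mathbf R/2\pi\mathbf Z$. Given $u\in C^{2n}(S^1)$ and $s\in S^1$, exactly one $\varphi_s\in A_{2n+1}$ has the same derivatives of orders $0,\dots,2n$ at $s$ as $u$. It is called the *osculating polynomial* at $s$, and we call $\{\varphi_s=u\}$ the *contact set* of $s$. The point $s$ is a *clean maximal flex* of order $2n+1$ if $\varphi_s\ge u$ and the contact set is connected. *Clean minimal flexes* are defined with $\varphi_s\le u$ instead.

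If $u\in A_{2n+1}$, every point is a clean flex of both kinds. For all other functions we prove the following theorem of Thorbergsson and Umehara ([TU], Theorem 1.1).

**1.1 Theorem.** *Let $u\in C^{2n}(S^1)$, $n\ge1$, and assume $u\notin A_{2n+1}$. Then $u$ has $n+1$ clean maximal flexes of order $2n+1$ with pairwise disjoint contact sets. The same holds for clean minimal flexes.*

The definitions make sense for any Chebyshev space $\mathcal A$ of order $2n+1$ in place of $A_{2n+1}$; see Section four. We also prove the theorem in this generality, which is Theorem 5.1 of [TU].

**1.2 Theorem.** *Theorem 1.1 remains true when $A_{2n+1}$ is replaced by any Chebyshev space $\mathcal A\subset C^{2n}(S^1)$ of order $2n+1$.*

For $n=1$, Theorem 1.1 is the version for convex curves of H. Kneser's theorem [Kn] on inscribed and circumscribed osculating circles, of which a short account is given in [PZ]. For general $n$, the only earlier proof known to us is the one in [TU]. It develops a theory of *intrinsic systems* with eight axioms and extends Kneser's bisection argument to two contraction lemmas. It then passes from supporting flexes to clean ones by cutting and pasting functions and applying Zorn's Lemma.

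We keep the outer scheme of that proof, which goes back to Barner [Ba]: fix a base point, and find new flexes between consecutive flexes of lower order. The new ingredient is Lemma 2.1, which replaces all the machinery just listed. Once the base point is sent to infinity, osculating polynomials become Taylor polynomials. The normalized Taylor remainder $F(s,t)$ is a weighted mean of its own diagonal values $F(y,y)$, so it obeys a strong maximum principle. A single maximization then gives a supporting polynomial and shows that its contact set is connected.

Two related ideas should be credited. Following a Taylor polynomial at a fixed point while its center moves is how Tabachnikov and Timorin [TT] prove their analogues of the Tait–Kneser theorem, and the computation of (6) below is theirs. The comparison of means in Lemma 2.1 resembles the study of local maxima of the one-dimensional Hardy–Littlewood maximal function in [Ta] and [AP]. No result of these papers, or of [TU], is used in our proofs. The results of [TU] on sextactic points and on the arrangement of flexes are not treated here.

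Section two contains the maximum principle, and Section three completes the proof of Theorem 1.1. Section four, which is needed only for Theorem 1.2, supplies Taylor's formula for Chebyshev spaces.

## §2 A maximum principle for the Taylor remainder

Let $f\in C^{2n}(\mathbf R)$ be such that $f,f',\dots,f^{(2n)}$ all tend to zero at $\pm\infty$. Denote by $T^m_s$ its Taylor polynomial of degree $m$ at $s$, and set $w_m=f^{(m)}/m!$. For $1\le m\le 2n$ put
$$F_m(s,t)=\int_0^1 m(1-\tau)^{m-1}\,w_m\big(s+\tau(t-s)\big)\,d\tau .$$
We will use the following four facts.

**(T1)** $f(t)=T^{m-1}_s(t)+F_m(s,t)(t-s)^m$ and $T^m_s(t)=T^{m-1}_s(t)+w_m(s)(t-s)^m$.

**(T2)** $F_m$ is continuous, tends to zero at infinity in $\mathbf R^2$, and satisfies $F_m(s,s)=w_m(s)$.

**(T3)** For every constant $c$,
$$\big(c-F_m(s,t)\big)(t-s)^m=\int_s^t m(t-y)^{m-1}\big(c-w_m(y)\big)\,dy .$$

**(T4)** $w_{m-1}'$ has the same sign as $w_m$ at every point, and $w_0,\dots,w_{2n}$ tend to zero at $\pm\infty$.

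Apart from the decay of $F_m$, these are immediate from Taylor's formula and the hypothesis on $f$. To see the decay, choose $R$ with $|w_m|<\varepsilon$ outside $[-R,R]$. If the segment from $s$ to $t$ meets $[-R,R]$, then $|t-s|\ge\max(|s|,|t|)-R$. The set of $\tau$ with $|s+\tau(t-s)|\le R$ has length at most $2R/|t-s|$. Since $w_m$ is bounded, its contribution to $F_m$ tends to zero as $(s,t)\to\infty$. The remaining $\tau$ contribute at most $\varepsilon$.

For even $m$, (T1) and (T2) give the implication
$$T^{m-1}_e\ge f\quad\Longrightarrow\quad F_m(e,t)\le0\ \text{ for all } t,\ \text{ and in particular }\ w_m(e)\le0. \tag{1}$$

**2.1 Lemma.** (The Maximum Principle) *Let $m$ be even, $2\le m\le2n$, and let $I=(a,b)$ be an open interval, possibly unbounded. Suppose that $T^{m-1}_e\ge f$ for each finite endpoint $e$ of $I$, and that $w_m$ is positive somewhere in $I$. Then there is a point $s\in I$ such that $w_m(s)>0$, $T^m_s\ge f$, and $\{T^m_s=f\}$ is a compact interval (possibly a point) contained in $I$.*

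*Proof.* Write $F=F_m$ and $w=w_m$. By (T2), $F$ attains a positive maximum $c$ on $\bar I\times\mathbf R$. In particular $w(y)=F(y,y)\le c$ on $\bar I$. Let $s$ be the first coordinate of a maximum point. Then $s\in I$ by (1), and
$$Z=\{t\in\mathbf R\;;\;F(s,t)=c\}$$
is nonempty and compact.

We claim that for every $t\in Z$, the closed segment between $s$ and $t$ lies in $I$, and $w=c$ on it. This is clear if $t=s$. Suppose $t>s$, and put $r=\min(t,b)$. The left side of (T3) vanishes at $(s,t)$ and is nonnegative at $(r,t)$. Subtracting the two identities, we get
$$\int_s^r m(t-y)^{m-1}\big(c-w(y)\big)\,dy\le0 .$$
Since $w\le c$ on $[s,r]$, this forces $w=c$ on $[s,r]$. If $b$ is finite, then $w(b)\le0<c$ by (1). Hence $r\ne b$, so $r=t<b$, as claimed. If $t<s$, the same argument applies with $r=\max(t,a)$, because the kernel and the direction of integration both change sign.

Conversely, if $w=c$ on the closed segment between $s$ and $t$, then $t\in Z$ by (T2) and (T3). Thus $w(s)=c$, and $Z$ is an interval with $s\in Z\subset I$. Now (T1) gives
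$$T^m_s(t)-f(t)=\big(c-F(s,t)\big)(t-s)^m ,$$
which is nonnegative and vanishes exactly on $Z$. ∎

## §3 The existence of $2n+2$ clean flexes

We keep the notation of Section two. As in Rolle's theorem, each step of the following induction produces one point in every gap left by the previous step.

**3.1 Proposition.** *Suppose that $f$ is positive somewhere. Then for each $k=0,\dots,n$ there are points $s_0<\dots<s_k$ such that*

(i) *$T^{2k}_{s_j}\ge f$ and $w_{2k}(s_j)>0$ for all $j$;*

(ii) *$w_{2k}$ is nonconstant on each of the $k+2$ components of $\mathbf R\setminus\{s_0,\dots,s_k\}$;*

(iii) *if $k\ge1$, the sets $\{T^{2k}_{s_j}=f\}$ are pairwise disjoint compact intervals.*

*Proof.* For $k=0$, let $s_0$ be a maximum point of $w_0$. Then (i) holds, and (ii) follows because $w_0$ tends to zero at $\pm\infty$.

Assume that the points have been found for some $k<n$, and put $m=2k+2$. By (i) and (T1),
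$$F_{m-1}(s_j,t)(t-s_j)^{m-1}\le0\qquad\text{for all }t.$$
Since $m-1$ is odd, it follows that $w_{m-1}(s_j)=F_{m-1}(s_j,s_j)=0$. Hence
$$T^{m-1}_{s_j}=T^{m-2}_{s_j}\ge f. \tag{2}$$

Let $I$ be one of the $k+2$ components in (ii). The function $w_{m-1}$ tends to zero at both ends of $I$, and by (ii) and (T4) it is not identically zero on $I$. Its derivative, and hence $w_m$, is therefore positive somewhere in $I$. By (2), Lemma 2.1 applies to $I$. We obtain $k+2$ new points, one in each component, which satisfy (i) and (iii) for $k+1$.

It remains to check (ii) for $k+1$. The function $w_m$ is positive at the new points, is nonpositive at the old ones by (1) and (2), and tends to zero at $\pm\infty$. Each component of the complement of the new points has a new point as an endpoint, and it either contains an old point or is unbounded. So $w_m$ is not constant on it. ∎

*Proof of Theorem 1.1.* Fix $p\in S^1$, and choose the angle $\theta$ on $S^1$ so that $p$ is $\theta=\pi$. Identify $S^1\setminus\{p\}$ with $\mathbf R$ by $t=\tan(\theta/2)$. For a function $g$ on $S^1$ put
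$$\hat g(t)=(1+t^2)^n g(\theta).$$
This operation preserves signs and orders of zeros away from $p$. Since $\cos\theta=(1-t^2)/(1+t^2)$ and $\sin\theta=2t/(1+t^2)$, it maps $A_{2n+1}$ isomorphically onto the polynomials of degree at most $2n$. The coefficient of $t^{2n}$ in $\hat\varphi$ is $\varphi(p)$.

Set $v=u-\varphi_p$ and $f=\hat v$. The derivatives of $v$ of orders $0,\dots,2n$ vanish at $p$, so $v^{(j)}(\theta)=o(|t|^{j-2n})$ as $t\to\pm\infty$. Using $d\theta/dt=2/(1+t^2)$, we see by induction on $m\le 2n$ that
$$f^{(m)}(t)=\sum_{j=0}^m R_{mj}(t)\,v^{(j)}(\theta),$$
where $R_{mj}$ is a rational function of degree at most $2n-m-j$. Hence $f^{(m)}(t)=o(|t|^{-m})$, and $f$ satisfies the hypothesis of Section two. For $s\ne p$ we have $T^{2n}_s=\hat\varphi_s-\hat\varphi_p$. Therefore
$$T^{2n}_s-f\ \text{ has the sign of }\ \varphi_s-u\ \text{ on } S^1\setminus\{p\},\qquad w_{2n}(s)=\varphi_s(p)-u(p). \tag{3}$$

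We now choose $p$. Suppose that $\varphi_s\ge u$ for every $s\in S^1$. Then, with any choice of $p$, (3) gives $w_{2n}\ge0$. By (T4), $w_{2n-1}$ is monotone and tends to zero at both ends, so it vanishes identically. By (T4) again, so do $w_{2n-2},\dots,w_0$. Thus $u=\varphi_p$, contrary to the assumption. We can therefore choose $p$ so that $u>\varphi_p$ somewhere, that is, so that $f$ is positive somewhere.

Let $s_0,\dots,s_n$ be the points given by Proposition 3.1 for $k=n$. By (i) and (3), we have $\varphi_{s_j}\ge u$ on $S^1$, with strict inequality at $p$. By (iii) and (3), the contact sets are connected and pairwise disjoint. These are the required clean maximal flexes. The clean minimal flexes are obtained by applying the result to $-u$. ∎

## §4 Chebyshev spaces

Let $L$ be a list of $2n+1$ points of $S^1$, with repetitions allowed. A $C^{2n}$-function *vanishes on $L$* if its derivatives of orders $0,\dots,\mu-1$ vanish at each point that occurs $\mu$ times in $L$. We write $s^\mu$ for $\mu$ repetitions of $s$ in a list.

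**4.1 Definition.** A *Chebyshev space of order $2n+1$* is a $(2n+1)$-dimensional subspace $\mathcal A\subset C^{2n}(S^1)$ in which no nonzero element vanishes on such a list.

In other words, nonzero elements have at most $2n$ zeros counted with multiplicity. By linear algebra, Hermite interpolation in $\mathcal A$ is uniquely solvable on every list. In particular the osculating functions $\varphi_s\in\mathcal A$ are defined. The next lemma and the generalized Taylor formula that follows it are classical in substance (see [KS]). We include proofs in order to cover the regularity $C^{2n}$.

**4.2 Lemma.** *Let $f\in C^{2n}(S^1)$, and let $H_L$ be the element of $\mathcal A$ for which $f-H_L$ vanishes on $L$. Then $H_L$ depends continuously on $L\in(S^1)^{2n+1}$.*

*Proof.* Let $L_i\to L$. If $g_i\to g$ in $C^{2n}$ and $g_i$ vanishes on $L_i$, then $g$ vanishes on $L$ by Rolle's theorem. It follows that $(H_{L_i})$ is bounded. Otherwise a subsequence of $(f-H_{L_i})/\|H_{L_i}\|$ would converge to a nonzero element of $\mathcal A$ vanishing on $L$. It also follows that every limit point of $(H_{L_i})$ equals $H_L$. ∎

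*Proof of Theorem 1.2.* Fix $p\in S^1$ and put $f=u-\varphi_p$. Identify $S^1\setminus\{p\}$ with $\mathbf R$ as before. Derivatives at $p$ refer to the angle $\theta$, and all other derivatives refer to the coordinate on $\mathbf R$. We will construct $T^m_s$, $w_m$ and $F_m$ satisfying (T1)–(T4), with the replacements
$$(t-s)^m\ \longrightarrow\ \psi^m_s(t),\qquad m(t-y)^{m-1}\ \longrightarrow\ \rho_m(y)\,\psi^{m-1}_y(t). \tag{4}$$
Here $\psi^m_s(t)$ will have the sign of $(t-s)^m$, and $\rho_m$ will be positive and continuous.

*Powers and Taylor polynomials.* For $0\le m\le2n$, let $\mathcal A_m$ consist of the elements of $\mathcal A$ that vanish to order at least $2n-m$ at $p$. Define a linear functional on $\mathcal A_m$ by
$$\lambda_m(\varphi)=(-1)^m\varphi^{(2n-m)}(p).$$
For $m\ge1$ its kernel is $\mathcal A_{m-1}$. If $\lambda_m(\varphi)>0$, then $\varphi$ is positive near $+\infty$.

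For $s\in\mathbf R$, the elements of $\mathcal A_m$ that vanish to order at least $m$ at $s$ form a line. Let $\psi^m_s$ be the one with $\lambda_m(\psi^m_s)=1$. Its prescribed zeros already have total multiplicity $2n$. Hence it has no others, and its order at $s$ is exactly $m$. It follows that $\psi^m_s(t)$ has the sign of $(t-s)^m$ and that $(\psi^m_s)^{(m)}(s)>0$. For $1\le m\le 2n$ we set
$$\rho_m(s)=\frac{(\psi^m_s)^{(m)}(s)}{(\psi^{m-1}_s)^{(m-1)}(s)}>0 .$$
By Cramer's rule, $\psi^m_s$ and $\rho_m(s)$ are continuous in $s$.

For $g\in C^{2n}(\mathbf R)$, let $T^m_sg\in\mathcal A_m$ have the same derivatives of orders $0,\dots,m$ at $s$ as $g$, and put $w_m[g](s)=\lambda_m(T^m_sg)$. For $m\ge1$, the difference $T^m_sg-T^{m-1}_sg$ vanishes to order at least $m$ at $s$, so
$$T^m_sg=T^{m-1}_sg+w_m[g](s)\,\psi^m_s. \tag{5}$$
We write $T^m_s=T^m_sf$ and $w_m=w_m[f]$.

*Properties* (T1) *and* (T2). For $s,t\in S^1$ and $0\le m\le2n$, let $H$ be the interpolant of $f$ on the list $(p^{2n-m},s^m,t)$. Since $f$ vanishes on $(p^{2n+1})$, we have $H\in\mathcal A_m$. Define $F_m(s,t)=\lambda_m(H)$.

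By Lemma 4.2, $F_m$ is continuous on $S^1\times S^1$. It is zero whenever the list contains an additional copy of $p$, that is, if $t=p$, or if $s=p$ and $m\ge1$. For $s=t\in\mathbf R$ we have $H=T^m_s$, so $F_m(s,s)=w_m(s)$. This proves (T2) and the decay in (T4).

For $s,t\in\mathbf R$ and $m\ge1$, the argument for (5) gives $H=T^{m-1}_s+F_m(s,t)\psi^m_s$. Evaluating at $t$ yields the first identity of (T1). The second is (5).

*Properties* (T3) *and* (T4). Let $1\le m\le2n$. The function $T^{m-1}_sg$ is determined by the linear equations
$$(T^{m-1}_sg)^{(j)}(s)=g^{(j)}(s),\qquad 0\le j\le m-1,$$
whose coefficients are $C^1$ in $s$. It is therefore $C^1$ in $s$. Differentiating the equations and using (5), we find
$$(\partial_sT^{m-1}_sg)^{(j)}(s)=(g-T^{m-1}_sg)^{(j+1)}(s)=w_m[g](s)\,(\psi^m_s)^{(j+1)}(s).$$
The right side is zero for $j<m-1$, so $\partial_sT^{m-1}_sg\in\mathcal A_{m-1}$ is a multiple of $\psi^{m-1}_s$. The case $j=m-1$ determines the factor:
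$$\partial_sT^{m-1}_sg=\rho_m(s)\,w_m[g](s)\,\psi^{m-1}_s. \tag{6}$$
Taking $g=f$ and applying $\lambda_{m-1}$ gives $w_{m-1}'=\rho_mw_m$, which proves (T4). Integrating (6) from $s$ to $t$ and evaluating at $t$ gives
$$g(t)-(T^{m-1}_sg)(t)=\int_s^t\rho_m(y)\,\psi^{m-1}_y(t)\,w_m[g](y)\,dy .$$
Now fix $s$ and take $g=c\,\psi^m_s-f$. Then $w_m[g]=c-w_m$ and $T^{m-1}_sg=-T^{m-1}_s$. By (T1), the last identity is (T3) with the replacements (4).

*Conclusion.* The proofs of Lemma 2.1 and Proposition 3.1 use (T1)–(T4) and the signs of the expressions in (4). Their only other ingredient is the case $k=0$, where $f$ and $w_0$ must have the same sign and $T^0_s\ge f$ must hold at a maximum point $s$ of $w_0$. Both are true here, because $\psi^0=\psi^0_s$ is positive on $\mathbf R$ and independent of $s$, and because $f=w_0\psi^0$ and $T^0_s=w_0(s)\psi^0$. So Lemma 2.1 and Proposition 3.1 hold in the present setting.

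Finally, $T^{2n}_s=\varphi_s-\varphi_p$ and $\lambda_{2n}(\varphi)=\varphi(p)$, so (3) holds as well. The last two paragraphs of the proof of Theorem 1.1 now apply without change. ∎
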